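\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\bF}{\mathbf F}
\newcommand{\ex}{\operatorname{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SQ}{\operatorname{SQ}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title{\textsc{A Modularity Criterion for Twisted Products\\ of Modules for Finite Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}

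\begin{document}
\maketitle

\begin{abstract}
Duncan, Harvey and Rayhaun used Borcherds products to pass from rational modules of weight one-half and positive index for a finite group to modules of weight zero, and asked whether the twisted theta lift can be treated in the same way. We show that it can, for every fundamental discriminant, for either sign of the index, and for mock modular input. We also remove the rationality hypothesis, and give a necessary and sufficient condition for a tensor power of the resulting module to be modular. Up to a bounded error, the power maps of the group must act as diamond operators. When there is no error we compute the weights, divisors and least tensor power, and give an explicit level. The power is needed in general, even without a twist, but is not needed for Mathieu moonshine.
\end{abstract}

\tableofcontents

\section{Introduction}

In umbral and penumbral moonshine, forms of weight one-half occur as the graded traces of a finite group on a virtual module. One would like their Borcherds products to be the graded traces on a second module. Duncan, Harvey and Rayhaun \cite{DHR} gave a construction of this kind. In this paper we extend it to twisted products, and determine exactly when some tensor power of the outcome is modular.

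\subsection{Products}

Let $G$ be a finite group and let $W=\bigoplus W_{r,D/4m}$ be a virtual graded $G$-module. Its McKay--Thompson series $F_g$ have coefficients $C_g(D,r)=\tr(g|W_{r,D/4m})$. The main theorem of \cite{DHR} assumes that the index $m$ is positive, that the $C_g(D,r)$ are rational integers, and that the $F_g$ are weakly holomorphic of weight $\frac12$ for suitable groups $\Gamma_0(N_g)$, with $N_g$ dividing $o(g)^2$. It concerns the twined products
\begin{equation}\label{eq:Psi}
q^{-H}\exp\Big(-\sum_{n,k>0}C_{g^k}(n^2,n)\frac{q^{nk}}k\Big).
\end{equation}
The assertion is that, after division by certain eta products, these are weakly holomorphic modular forms of weight $0$, and are the graded traces on a virtual $G$-module $\SQ(W)$.

As stated in the February 2022 version of \cite{DHR}, this needs two amendments. The products can have poles in $\HH$. They can also have branch points, because a module structure gives integrality only at the infinite cusp. Example \ref{eg:branch} exhibits a module for $\ZZ/2\ZZ$ for which (\ref{eq:Psi}) is a $2048$th root of a modular function with simple zeros. Our results therefore involve meromorphic forms and tensor powers, and they say when these can be dispensed with.

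\subsection{Twists}

The products (\ref{eq:Psi}) involve only square values of $D$, and they are unavailable in umbral moonshine, where the index is negative. For a fundamental discriminant $D_1\equiv r_1^2 \bmod 4m$, the twined twisted products
\begin{equation}\label{eq:twPsi}
\exp\Big(-\sum_{n,k>0}\ \sum_{a\bmod D_1}\Big(\frac{D_1}a\Big)\ex\Big(\frac{ak}{D_1}\Big)C_{g^k}(D_1n^2,r_1n)\frac{q^{nk}}k\Big)
\end{equation}
are proposed in \S\S~1.4 and 5.2 of \cite{DHR}. Their modularity and their realization by modules are left open there.

For $g=e$ these are the products of Zagier \cite{Zag} and Bruinier--Ono \cite{BO}. Bruinier and Schwagenscheidt \cite{BS} proved a converse theorem for them, and they were applied to the graded dimensions of umbral moonshine in \cite{ORT,CD20}. We know of no treatment of (\ref{eq:twPsi}) for general $g$. (For twined products of type $O_{3,2}$ in Mathieu moonshine, see \cite{WW}.)

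\subsection{Coherence}

We allow $m$ to be any non-zero integer, and $F_g$ to be mock modular for $\pm\Gamma_1(N)$, with $N$ any power of $o(g)$. We assume nothing about character values. To such a $W$ we attach a virtual graded module $\SQ_{D_1,r_1}(W)$ for $G\times\ZZ/D_1\ZZ$. It is $\SQ(W)$ when $D_1=r_1=1$, and its traces include (\ref{eq:twPsi}) when $D_1\ne1$.

Our main result, Theorem \ref{thm:main}, characterizes the $W$ for which some tensor power of this module is modular. The essential condition is that $F_{g^k}$ is the image of $F_g$ under the diamond operator $\dia k$. We call this \emph{coherence}. The rational modules of \cite{DHR} are coherent because both operations are trivial for them. Theorem \ref{thm:coh} describes the products of coherent modules explicitly, and Corollary \ref{cor:G} removes the cyclic factor. Together they answer the question of \cite{DHR}.

We build on the singular theta lift of \cite{HM,Bor98}, the twisted theta function of \cite{BO}, and the repackaging method of \cite{Car,DHR}. Diamond operators enter regularized Shimura lifts in a similar way in \cite{LZ}. To pass from logarithmic derivatives to modular forms we use a theorem of D.~and G.~Chudnovsky \cite{CC}, much as it is used for zeta functions of matrices in \cite{KR}, following Kontsevich. The main new steps are a twisted repackaging that works even when $D_1$ and $N$ have a common factor, and the proof of necessity.

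\subsection{Overview}

Notation is collected in \S~\ref{sec:not} and background in \S~\ref{sec:pre}. We state our results in \S~\ref{sec:for}. The theta lift is computed in \S\S~\ref{sec:lif}--\ref{sec:rig}, and the proofs are completed in \S\S~\ref{sec:suf}--\ref{sec:div}. In \S~\ref{sec:out} we give examples, and apply the results to traces of singular moduli and to moonshine.

\section{Notation}\label{sec:not}

\begin{description}\itemsep0pt
\item[$\ex(x)$, $q$, $v$] We set $\ex(x)=e^{2\pi ix}$, $q=\ex(\tau)$ and $v=\Im(\tau)$.
\item[$m$, $M$, $\epsilon$] A non-zero integer, its absolute value and its sign.
\item[$D_1$, $r_1$] A fundamental discriminant of sign $\epsilon$, possibly $1$, and an integer with $r_1^2\equiv D_1\bmod 4m$.
\item[$\chi$, $\delta$, $\kappa$] We set $\chi=(\frac{D_1}{\cdot})$, $\delta=\chi(0)$ and $\kappa=mD_1$. Thus $\delta=1$ if $D_1=1$, and $\delta=0$ otherwise.
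\item[$\sqrt{D_1}$] The Gauss sum $\sum_{a\bmod D_1}\chi(a)\ex(a/D_1)$. It equals $-i|D_1|^{1/2}$ if $D_1<0$.
\item[$\Av_k$] The mean value of a periodic function of $k\in\ZZ$.
\item[$E_2$] The Eisenstein series $1-24\sum_{n,k>0}nq^{nk}$.
\item[$\mathcal F_Y$] The part of the standard fundamental domain for $\SL_2(\ZZ)$ with $v\le Y$.
\item[$L(s,c)$] The Dirichlet series $\sum_{n>0}c(n)n^{-s}$.
\item[$R(G)$] The ring of virtual $G$-modules.
\item[$S(c,\omega)$] The series $\sum_{n,k>0}nc(n)\omega(k)q^{nk}$.
\end{description}

\section{Preliminaries}\label{sec:pre}

\subsection{Weil Representations}\label{sec:weil}

A finite quadratic module $(\mathcal D,Q)$ of signature $\sigma \bmod 8$ defines a unitary representation $\varrho_{\mathcal D}$ of the metaplectic group $\widetilde\SL_2(\ZZ)$ on $\CC[\mathcal D]$. The standard generators act by
\[
\widetilde T e_x=\ex(Q(x))e_x,\qquad \widetilde Se_x=\ex(-\sigma/8)|\mathcal D|^{-1/2}\sum_y\ex(-(x,y))e_y .
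\]
If $I<\mathcal D$ is isotropic then $e_{x+I}\mapsto\sum_{y\in I}e_{x+y}$ intertwines $\varrho_{I^\perp/I}$ with $\varrho_{\mathcal D}$, and its transpose is an intertwiner too (see e.g.\ \S~3 of \cite{Bru}). We write $\varrho_\Lambda$ when $\mathcal D=\Lambda^*/\Lambda$ for an even lattice $\Lambda$, and $\varrho_m$ when $\mathcal D=\ZZ/2m\ZZ$ and $Q(r)=r^2/4m$.

For $F=\sum_{r\bmod 2m}F_re_r$ and $(\gamma,\phi)\in\widetilde\SL_2(\ZZ)$ put
\[
(F|\gamma)(\tau)=\phi(\tau)^{-1}\varrho_m(\gamma,\phi)^{-1}F(\gamma\tau).
\]
This is an action of $\SL_2(\ZZ)$, and $-\mathrm{Id}$ replaces $F_r$ by $\epsilon F_{-r}$.

\subsection{Harmonic Forms}

By a \emph{harmonic form} we mean a harmonic Maass form of weight $\frac12$ with cuspidal shadow \cite{BF}. At every cusp each component has an expansion
\[
\sum_{n\gg-\infty}c(n)q^n+\sum_{n<0}c^-(n)\Gamma(\tfrac12,4\pi|n|v)q^n ,
\]
where the exponents are rational with bounded denominators, and $c(n)=O(e^{C\sqrt n})$ for some $C$. The first sum is the holomorphic part. It determines the form, and we use the same symbol for both. Weakly holomorphic forms are the harmonic forms with $c^-=0$.

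A harmonic form $F=\sum F_re_r$ has \emph{level $N$} if $F|\gamma=F$ for $\gamma\in\pm\Gamma_1(N)$. For $k$ coprime to $N$ we then set $F|\dia k=F|\gamma$, where $\gamma$ has lower row $(0,k)$ modulo $N$. We write $c_F(n)$ for the coefficient of $q^{D_1n^2/4m}$ in $F_{r_1n}$.

\subsection{Genus Characters}\label{sec:gen}

Write $R=[A,B,C]$ for the binary form $AX^2+BXY+CY^2$. We equip the space $\mathcal V$ of rational binary forms with $Q(R)=\disc(R)/4\kappa$, which has signature $(2,1)$. For $z=x+iy\in\HH$ set $R_z=(A|z|^2+Bx+C)/y$. Then
\begin{equation}\label{eq:Rz}
|R(z,1)|^2/y^2=R_z^2+\disc(R),\qquad R_{\gamma z}=(R\circ\gamma)_z\quad(\gamma\in\SL_2(\ZZ)).
\end{equation}
We will use the following even lattices and their duals:
\[
\Lambda_N=\{D_1[MNA,2MB,C]\mid A,B,C\in\ZZ\},\quad
\Lambda_N^*=\{[MA,B,C]\mid A,B,NC\in\ZZ\}.
\]

Define functions $\chi_r$ on $\mathcal V$, for $r\bmod 2m$, as follows. Set $\chi_r(R)=0$ unless $R=[MA,B,C]\in\Lambda_1^*$ and
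\[
B\equiv r_1r\bmod 2M,\qquad \disc(R)\equiv D_1r^2\bmod 4MD_1,\qquad \gcd(A,B,C,D_1)=1.
\]
In that case set $\chi_r(R)=\chi(n)$, where $n$ is coprime to $D_1$ and is represented by a form $[M'A,B,M''C]$, for some positive integers with $M'M''=M$. This is the genus character of \S~I.2 of \cite{GKZ}. It is invariant under $\Gamma_0(M)$ and under translation by $\Lambda_1$. By \S~4 of \cite{BO}, in the formulation of \S~3 of \cite{AE}, the map
\begin{equation}\label{eq:twist}
e_r\mapsto\sum_{R\in\Lambda_1^*/\Lambda_1}\chi_r(R)e_R
\end{equation}
intertwines $\varrho_m$ with $\varrho_{\Lambda_1}$, for either sign of $m$.

\begin{lem}\label{lem:chi}
Let $B,C\in\ZZ$. Then $\chi_r([0,B,C])=\chi(C)$ if $B=D_1n$ and $r\equiv r_1n\bmod 2M$ for an integer $n$. Otherwise $\chi_r([0,B,C])=0$.
\end{lem}
\begin{proof}
The first claim is immediate from the definition. Suppose the value is non-zero. Then $B^2/D_1=D_1(B/D_1)^2$ is a discriminant, so $n=B/D_1$ is an integer. For $s=r-r_1n$ we find $r_1s\equiv0\bmod 2M$, and then $s^2\equiv0\bmod 4M$. So the order $f$ of $s$ modulo $2M$ satisfies $f|r_1$ and $f^2|M$. Hence $D_1/f^2$ is a discriminant, and $f=1$.
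\end{proof}

\subsection{Logarithmic Derivatives}

Meromorphic modular forms are assumed to be meromorphic at the cusps. We call $\Omega$ a \emph{connection of weight $k_0\in\CC$} for $\Gamma$ if $\Omega-\frac{k_0}{12}E_2$ is a meromorphic modular form of weight $2$ for $\Gamma$. The logarithmic derivative $q\frac{d}{dq}\log f$ of a form $f$ of weight $k_0$ is an example. Let $\mathcal M$ be the space spanned by the constants and the connections for finite-index subgroups of $\SL_2(\ZZ)$. It is stable under $\tau\mapsto n\tau$ for positive integers $n$. The poles of any one of its elements lie in finitely many $\SL_2(\ZZ)$-orbits.

\begin{lem}\label{lem:eis}
Let $E:\ZZ^2\to\CC$ be periodic in both variables, with $E(-n,-k)=E(n,k)$. Then
\[
-\tfrac12L(-1,E(\cdot,0))-\sum_{n,k>0}nE(n,k)q^{nk}
\]
is a connection of weight $\frac12\Av_kE(0,k)$ for some $\Gamma_1(N')$.
\end{lem}
\begin{proof}
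By linearity take $E(n,k)=\mathbf 1_{n\equiv a}\zeta^k+\mathbf 1_{n\equiv-a}\zeta^{-k}$. Here the congruences are modulo $N$, and $\zeta=\ex(b/N)$ with $0\le a,b<N$. The series is then the logarithmic derivative of
\[
q^{NB_2(a/N)/2}\prod_{0<n\equiv a}(1-\zeta q^n)\prod_{0<n\equiv-a}(1-\zeta^{-1}q^n),
\]
where $B_2$ is the Bernoulli polynomial. This is $\eta(N\tau)^2$ if $a=b=0$. Otherwise it is a multiple of the Siegel function $g_{a/N,b/N}(N\tau)$, a power of which is a modular function for a congruence subgroup \cite{KL}. A congruence subgroup containing $\tau\mapsto\tau+1$ contains some $\Gamma_1(N')$.
\end{proof}

\begin{lem}\label{lem:par}
Let $c$ be periodic with $c(-n)=\epsilon c(n)$, and let $\omega$ be a Dirichlet character with $\omega(-1)=-\epsilon$. If $S(c,\omega)\in\mathcal M$ then $c=0$.
\end{lem}
\begin{proof}
The Mellin transform of $S(c,\omega)(iy)$ is $(2\pi)^{-s}\Gamma(s)L(s-1,c)L(s,\omega)$. So there is an asymptotic expansion as $y\to0$, in which $y^j$ has coefficient $(-2\pi)^jL(-j-1,c)L(-j,\omega)/j!$ for $j\geq1$. On the other hand, consider the Fourier expansion at the cusp $0$. It shows that an element of $\mathcal M$ with polynomial growth as $y\to 0$ is a combination of $y^{-2}$, $y^{-1}$ and $1$, up to an exponentially small term. So these coefficients vanish.

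If $j\ge1$ and $(-1)^j=\epsilon$ then $L(-j,\omega)\ne0$, and so $L(-j-1,c)=0$. By Hurwitz's functional equation $L(j+2,\hat c)=0$, where $\hat c$ is the finite Fourier transform of $c$. A Dirichlet series with arbitrarily large real zeros is zero. Thus $c=0$.
\end{proof}

\begin{lem}\label{lem:alg}
Let $\mathcal O$ be the ring of integers of a number field, and let $f\in q^a(1+q\mathcal O[[q]])$ with $a\in\ZZ$. If $q\frac d{dq}\log f$ is a connection of weight $0$ for $\Gamma_1(N)$, then a positive power of $f$ is a modular function for $\Gamma_1(N)$.
\end{lem}
\begin{proof}
We use the following theorem of \cite{CC} (see Th\'eor\`eme 2.6 of \cite{Cha}). If a differential on a smooth curve over a number field has the form $du/u$ modulo almost every prime, then a positive integer multiple of it has that form.

Take the model of $X_1(N)$ on which the infinite cusp is rational, with parameter $q$. By the $q$-expansion principle $df/f$ is a rational differential defined over a number field. Almost every reduction of it is fixed by the Cartier operator, since this can be checked in $\overline{\mathbb F}_p((q))$, where it is logarithmic. By Cartier's theorem these reductions have the form $du/u$ with $u$ a rational function. So the quoted theorem applies, on the complement of the poles.
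\end{proof}

\section{Results}

\subsection{Formulation}\label{sec:for}

Let $G$ be a finite group and let $W=\bigoplus_{r\bmod 2m}\bigoplus_{D\equiv r^2\bmod 4m}W_{r,D/4m}$, with components in $R(G)$. We call $W$ a \emph{mock modular $G$-module of weight $\frac12$ and index $m$} if each series
\[
F_g=\sum_{r,D}\tr(g|W_{r,D/4m})q^{D/4m}e_r
\]
is a harmonic form whose level is a power of $o(g)$. We call $W$ \emph{coherent} if
\begin{equation}\label{eq:coh}
F_{g^k}=F_g|\dia k\qquad\text{for all $g\in G$ and all $k$ coprime to $|G|$.}
\end{equation}
A virtual module is \emph{rational} if its character values are. A rational $W$ is coherent exactly when the $F_g$ are invariant under groups $\Gamma_0(N)$. So every module admitted in the main theorem of \cite{DHR} is coherent.

Let $\lambda$ be the character $b\mapsto\ex(b/D_1)$ of $\ZZ/D_1\ZZ$, and set
\[
\mathcal G=\sum_{a\bmod D_1}\chi(a)\lambda^a,\qquad U_n=W_{r_1n,D_1n^2/4m}-2\delta W_{0,0},\qquad u_g(n)=\tr(g|U_n).
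\]
Let $\bigwedge_{t}$ be the generating function of exterior powers, extended multiplicatively to virtual modules. We define $V=\SQ_{D_1,r_1}(W)$ by
\[
\sum_{n\ge0}V_nq^n=\prod_{n>0}{\textstyle\bigwedge_{-q^n}}(U_n\otimes\mathcal G)\ \in\ R(G\times\ZZ/D_1\ZZ)[[q]].
\]
We shift the grading by $h=H+\frac\delta{12}\dim W_{0,0}$, where $H=H(F_e)$ and
\[
H(F)=-\delta\frac{\sqrt M}{8\pi}\lim_{Y\to\infty}\int_{\mathcal F_Y}\sum_{n\in\ZZ}F_{r_1n}(\tau)\overline{q^{n^2/4M}}\,v^{-3/2}d^2\tau .
\]
For $D_1=r_1=1$ this is the integral that defines the class number in (\ref{eq:Psi}), and $V$ is the module $\SQ(W)$ of \cite{DHR}.

Since $\tr(b|\mathcal G)=\chi(b)\sqrt{D_1}$, the graded trace $\sum_n\tr((g,b)|V_n)q^{n-h}$ is $T_g^{\chi(b)}$, where
\begin{equation}\label{eq:T}
T_g=q^{-h}\exp\Big(-\sqrt{D_1}\sum_{n,k>0}\chi(k)u_{g^k}(n)\frac{q^{nk}}k\Big).
\end{equation}
For $D_1\ne1$ this is (\ref{eq:twPsi}). The graded traces on $V^{\otimes t}=\SQ_{D_1,r_1}(tW)$ are the $t$-th powers of those on $V$.

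We call a virtual graded module \emph{modular} if each graded trace converges for large $v$, and continues to a meromorphic modular form of integer weight for a finite-index subgroup of $\SL_2(\ZZ)$.

\begin{thm}\label{thm:main}
Let $W$ be a mock modular $G$-module of weight $\frac12$ and index $m\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some positive tensor power of $\SQ_{D_1,r_1}(W)$ is modular.
\item[(ii)] Each $U_n$ with $n>0$ is self-dual, and $c_{F_{g^k}}(n)-c_{F_g|\dia k}(n)$ is a bounded function of $n>0$, for all $g\in G$ and all $k$ coprime to $|G|$.
\end{enumerate}
In particular, (i) holds for every $(D_1,r_1)$ if $W$ is coherent.
\end{thm}

The last sentence follows because $\dia{-1}$ acts trivially, so that coherent modules are self-dual.

Now let $W$ be coherent, and fix $g$. Say that $N$ is \emph{admissible} for $g$ if it is a multiple of $o(g)$, divides a power of $o(g)$, and $F_{g^k}$ has level $N/\gcd(k,N)$ for every $k$. The $N_g$ of \cite{DHR} are admissible. In general, if each $F_{g^k}$ has level $o(g^k)^b$ then $o(g)^{b+1}$ is admissible. For admissible $N$ define forms indexed by $(\ZZ/N\ZZ)^2$ by
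\begin{equation}\label{eq:hat}
\hat F_{(0,k)\gamma}=F_{g^k}|\gamma\qquad(\gamma\in\SL_2(\ZZ)).
\end{equation}
This is well defined. Indeed, if $(0,k)\gamma\equiv(0,k')$ then $\gamma\in\Gamma_0(N/\gcd(k,N))$. So $\gamma$ acts on $F_{g^k}$ as $\dia d$, for some $d$ coprime to $|G|$ with $kd\equiv k'\bmod N$, and (\ref{eq:coh}) applies. Next put
\begin{equation}\label{eq:check}
\check F_{i,j}=\frac1N\sum_{k\bmod N}\ex(-jk/N)\hat F_{(i,k)},
\end{equation}
and let $\check C_{i,j}(D,r)$ be the coefficient of $q^{D/4m}$ in the holomorphic part of $\check F_{i,j,r}$. For $\alpha\in\HH$ set
\begin{equation}\label{eq:Z}
Z_g(\alpha)=\sum_{R}\ \sum_{j\bmod N}\ \sum_{r\bmod 2m}\chi_r\big([MA,B,C+j|D_1|/N]\big)\,\check C_{A,j}\big(\disc(R)/D_1,r\big),
\end{equation}
where $R=[MA,B,C]$ runs over the positive definite forms in $\Lambda_N^*$ with $R(\alpha,1)=0$. This is a finite sum of polar coefficients.

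\begin{thm}\label{thm:coh}
Let $W$ be coherent, let $V=\SQ_{D_1,r_1}(W)$, and let $t$ be a positive integer.
\begin{enumerate}
\item The numbers $h$ and $Z_g(\alpha)$ are rational. The module $V^{\otimes t}$ is modular if and only if $tZ_g(\alpha)\in\ZZ$ for all $g$ and $\alpha$. Such $t$ exist.
\item For such $t$ the form $T_g^t$ has order $tZ_g(\alpha)$ at $\alpha$. So it is weakly holomorphic exactly when $Z_g\ge0$.
\item Its weight is $tk_g$, where $k_g=(1-\delta)\dim(W_{0,0}\otimes\mathcal G)^{\dia{(g,1)}}$. This is zero if $D_1\le1$ or if $W_{0,0}$ is rational.
\item Let $N$ be admissible for $g$. Then $T_g^t$ transforms under $\Gamma_0(MN)\cap\Gamma_1(N)$, and under $\Gamma_0(MN)$ if $W$ is rational, with a character whose kernel is a congruence subgroup.
\end{enumerate}
\end{thm}

If $D_1\neq1$ and $C_e(D_1,r_1)\ne0$ then the coefficient of $q$ in $T_e$ generates $\QQ(\sqrt{D_1})$. So $T_e$ is not a graded dimension, and can only be the graded trace of an element whose order is divisible by $D_1$. Nevertheless the twisted products are encoded by a pair of modules for $G$ itself.

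\begin{cor}\label{cor:G}
Let $W$ be rational and coherent, let $D_1\ne1$, and let $t$ be as in Theorem \ref{thm:coh}. There are modular virtual graded $G$-modules $V^\pm$ of weight $0$ whose graded traces $f_g^\pm$ satisfy
\[
T_g^{\pm t}=\tfrac12\big(f_g^+\pm\sqrt{D_1}f_g^-\big)\qquad(g\in G).
\]
\end{cor}

\subsection{Lifting}\label{sec:lif}

We need the theta lift of a harmonic form for an arbitrary lattice in $\mathcal V$. The method is that of \cite{Bor98} and \S~5 of \cite{BO}. We give the proof because neither reference states this case.

Let $\Lambda\subset\mathcal V$ be an even lattice of rank $3$, and let $\bF=\sum_{R\in\Lambda^*/\Lambda}F_Re_R$ be a harmonic form of type $\varrho_\Lambda$ for $\widetilde\SL_2(\ZZ)$. The action of $\widetilde S^2$ gives $F_{-R}=F_R$. For $R\in\Lambda^*$ let $\nu(R)$ be the coefficient of $q^{Q(R)}$ in the holomorphic part of $F_R$. Let $Z(\alpha)$ be the sum of $\nu(R)$ over the positive definite $R$ with $R(\alpha,1)=0$.

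Choose $\ell=[0,0,l]\in\Lambda$ with $l>0$, and define
\begin{align*}
\Theta(\tau,z;s_1,s_2)&=v^{1/2}\sum_{R\in\Lambda^*}\ex\big(\tau Q(R+s_2\ell)-s_1(R,\ell)\big)e^{-\pi v(R+s_2\ell)_z^2/\kappa}e_R,\\
\Phi(z)&=\lim_{Y\to\infty}\Big(\int_{\mathcal F_Y}\dia{\bF(\tau),\Theta(\tau,z;0,0)}v^{-3/2}d^2\tau-\nu(0)\log Y\Big).
\end{align*}
The pairing is antilinear in its second argument. Write $\sum'$ for a sum over $R=[0,B,C]\in\Lambda^*$ modulo $\ZZ\ell$, and set
\[
\theta_\ell=\frac{\sqrt\kappa}l\sideset{}{'}\sum q^{B^2/4\kappa}e_R,\qquad
p=\lim_{Y\to\infty}\int_{\mathcal F_Y}\dia{\bF,\theta_\ell}v^{-3/2}d^2\tau .
\]
The last limit exists because integration over $\Re(\tau)$ removes the polar terms.

\begin{pro}\label{pro:lif}
The function $\theta_\ell$ is a holomorphic modular form of weight $\frac12$ and type $\varrho_\Lambda$. Near any $\alpha\in\HH$ the function $\Phi(z)+4Z(\alpha)\log|z-\alpha|$ extends real analytically. For large $y$,
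\begin{equation}\label{eq:Phi}
\Phi(z)=py-2\nu(0)\log y+\mathrm{const}+4\sum_{k>0}\sideset{}{'}\sum_{B>0}\frac{\nu(R)}k\,\Re\,\ex\Big(\frac{k(Bz+C)}l\Big).
\end{equation}
Let $\Gamma<\SL_2(\ZZ)$ have finite index, and preserve $\Lambda^*$ and the function $R\mapsto F_R$. Then $\Phi$ is $\Gamma$-invariant, and
\begin{equation}\label{eq:Omega}
\Omega(z)=\frac p{8\pi}-\sum_{k>0}\sideset{}{'}\sum_{B>0}\frac Bl\nu(R)\ex\Big(\frac{k(Bz+C)}l\Big)
\end{equation}
continues to a connection of weight $\nu(0)$ for $\Gamma$. Its poles are simple, they lie at CM points of bounded discriminant, and its residue at $\alpha$ is $Z(\alpha)/2\pi i$.
\end{pro}

\begin{proof}
\emph{Singularities.} The $R$-th term of $v^{-1/2}\Theta(\tau,z;0,0)$ has absolute value $e^{-2\pi vQ_z(R)}$, where $Q_z(R)=Q(R)+R_z^2/2\kappa$ is positive definite. Its real part stays positive definite when $(x,y)$ moves in a small complex neighborhood. So the region $v\le1$ contributes a real analytic function to $\Phi$, and so does the exponentially decaying part of $\bF$ on $v\ge1$. By (\ref{eq:Rz}) the remaining terms of $\bF$ contribute
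\[
\sum_{Q(R)\le0}\nu(R)\int_1^Y\exp\Big(-\frac{\pi v|R(z,1)|^2}{\kappa y^2}\Big)\frac{dv}v .
\]
Here $Q(R)$ is bounded below, and $R=0$ gives $\nu(0)\log Y$. Locally in $z$, all but finitely many of the other terms sum to a real analytic function in the limit. Finally, $\log a+\int_1^\infty e^{-av}dv/v$ is entire in $a$. So each pair $\pm R\ne0$ vanishing at $\alpha$ gives the singularity $-4\nu(R)\log|z-\alpha|$.

\emph{Expansion.} The function $\Theta$ has period $1$ in $s_1$ and $s_2$. Write
\[
\Theta=\sum_{c,d\in\ZZ}\vartheta_{(c,d)}(\tau,z)\ex(cs_1+ds_2).
\]
By Theorem 4.1 of \cite{Bor98}, $\Theta$ transforms with weight $\frac12$ and type $\varrho_\Lambda$ when $\gamma$ acts both on $\tau$ and on the column vector $(s_1,s_2)$. Hence, for $w\in\ZZ^2$,
\begin{equation}\label{eq:vartheta}
\vartheta_w(\gamma\tau,z)=\phi(\tau)\varrho_\Lambda(\gamma,\phi)\vartheta_{w\gamma}(\tau,z).
\end{equation}
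A Gaussian integral in $s_2$ gives
\[
\vartheta_{(c,d)}=\frac{y\sqrt\kappa}l\exp\Big(-\frac{\pi\kappa y^2(c\tau+d)^2}{l^2v}\Big)\sum_{\substack{R\in\Lambda^*/\ZZ\ell\\(R,\ell)=-c}}\ex\Big(\tau Q(R)+(c\tau+d)\frac{yR_z}l\Big)e_R .
\]
In particular $\vartheta_{(0,0)}=y\theta_\ell$, so $\theta_\ell$ is modular. The term $R=[A,B,C]$ has $A=c\kappa/l$, and its absolute value is
\[
\frac{y\sqrt\kappa}l\exp\Big(-\frac{\pi v(B+2Ax)^2}{2\kappa}-\frac{\pi\kappa y^2|c\tau+d|^2}{l^2v}\Big).
\]
So for large $y$ the terms with $c\ne0$, paired with $\bF$, are absolutely integrable over the whole fundamental domain.

Each $w\ne0$ is $(0,k)\gamma$ for a unique $k>0$, with $\gamma$ unique up to translations on the left. We may therefore unfold using (\ref{eq:vartheta}). Up to $o(1)$ as $Y\to\infty$, the integral over $\mathcal F_Y$ becomes
\[
py+\frac{2y\sqrt\kappa}l\sum_{k>0}\sideset{}{'}\sum\nu(R)\ex\Big(-\frac{k(Bx+C)}l\Big)\int_0^Y\exp\Big(-\frac{\pi\kappa k^2y^2}{l^2v}-\frac{\pi B^2v}\kappa\Big)\frac{dv}{v^{3/2}} .
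\]
The non-holomorphic part of $\bF$ does not contribute, because its exponents are negative. The terms with $B\neq0$ converge absolutely for large $y$. They give the series in (\ref{eq:Phi}), since $\nu(-R)=\nu(R)$ and $\int_0^\infty e^{-a/v-bv}v^{-3/2}dv=\sqrt{\pi/a}\,e^{-2\sqrt{ab}}$.

The terms with $B=0$ sum to a function $\beta(Y/y^2)$ of $Y/y^2$ alone. As the limit defining $\Phi$ exists, $\beta(Y)-\nu(0)\log Y$ tends to a constant. So these terms contribute $\mathrm{const}-2\nu(0)\log y$. This proves (\ref{eq:Phi}).

\emph{Modularity.} The function $\Phi+2\nu(0)\log y$ is harmonic for large $y$. By real analyticity it is harmonic everywhere away from its singularities. So $\Omega=-\frac1{4\pi i}\partial_z(\Phi+2\nu(0)\log y)$ is meromorphic, with the stated expansion, poles and residues.

By (\ref{eq:Rz}), for any $\gamma\in\SL_2(\ZZ)$ the function $\Phi\circ\gamma$ is the lift of $\bF$ transported to the lattice $\Lambda\circ\gamma$. So $\Phi$ is $\Gamma$-invariant, and has an expansion like (\ref{eq:Phi}) at every cusp. Consequently
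\[
\Omega-\tfrac{\nu(0)}{12}E_2=-\tfrac1{4\pi i}\partial_z\big(\Phi+2\nu(0)\log(y|\eta(z)|^4)\big)
\]
has weight $2$ for $\Gamma$ and is bounded at the cusps.
\end{proof}

\subsection{Repackaging}\label{sec:rpk}

A \emph{family modulo $N$} is a collection of harmonic forms $\hat F_w$, for $w\in(\ZZ/N\ZZ)^2$, with $\hat F_w|\gamma=\hat F_{w\gamma}$ for all $\gamma\in\SL_2(\ZZ)$. It is \emph{even} if $\hat F_{-w}=\hat F_w$. For example, (\ref{eq:hat}) defines an even family. From now on we write lifts as series in $q$.

\begin{pro}\label{pro:rpk}
Let $\hat F$ be an even family modulo $N$, and write $c_k=c_{\hat F_{(0,k)}}$. Then
\[
\Omega=-H(\hat F_{(0,0)})-\sqrt{D_1}\sum_{n,k>0}n\chi(k)c_k(n)q^{nk}
\]
continues to a connection of weight $\sqrt{D_1}\Av_k\chi(k)c_k(0)$. It is a connection for the group of $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(MN)$ such that $\hat F_{a^2w}=\hat F_w$ for all $w$. Its poles are as in Proposition \ref{pro:lif}, with $Z(\alpha)$ given by (\ref{eq:check}) and (\ref{eq:Z}).
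\end{pro}

\begin{proof}
Take $\Lambda=\Lambda_N$ and $l=|D_1|$. For $R=[MA,B,C]\in\Lambda_N^*$ we have $(R,\ell)=-A$. Define
\begin{equation}\label{eq:FR}
F_R=\sum_{j\bmod N}\ \sum_{r\bmod 2m}\chi_r\big(R+\tfrac jN\ell\big)\check F_{A,j,r}.
\end{equation}
We will apply Proposition \ref{pro:lif} to $\bF=\sum F_Re_R$.

\emph{Type.} For the generators $T$ and $S$ of $\SL_2(\ZZ)$, (\ref{eq:check}) gives
\[
\check F_{i,j}|T=\ex(ij/N)\check F_{i,j},\qquad \check F_{i,j}|S=\frac1N\sum_{i',j'}\ex\big(-(ij'+ji')/N\big)\check F_{i',j'}.
\]
So $\check F$ has type $\varrho_m\otimes\varrho_{\mathcal U}$, where $\mathcal U=(\ZZ/N\ZZ)^2$ with quadratic form $ij/N$. This much is the repackaging of \cite{DHR}.

Now apply (\ref{eq:twist}), and then the map of \S~\ref{sec:weil} for the isotropic subgroup $\Lambda_1/\Lambda_N$. We obtain a form for the module $\Lambda_N^*/\Lambda_N\oplus\mathcal U$ whose $(R,i,j)$ component is $\sum_r\chi_r(R)\check F_{i,j,r}$. In this module $(\ell/N,0,1)$ generates an isotropic subgroup $I$ of order $N$, and $I^\perp$ is defined by $i\equiv A\bmod N$. The map $R\mapsto(R,A,0)$ identifies $\Lambda_N^*/\Lambda_N$ with $I^\perp/I$. Summing over cosets of $I$ gives (\ref{eq:FR}). So $\bF$ has type $\varrho_{\Lambda_N}$.

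\emph{Invariance.} Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(MN)$. It preserves $\Lambda_N^*$, and replaces $A$ by $a^2A$ modulo $N$. Also
\[
\tfrac1N\ell\circ\gamma=\tfrac lN[c^2,2cd,d^2]\equiv\tfrac{d^2}N\ell\pmod{\Lambda_1}.
\]
Hence $\chi_r(R\circ\gamma+\frac{d^2j}N\ell)=\chi_r(R+\frac jN\ell)$, and so $F_{R\circ\gamma}$ is (\ref{eq:FR}) with $\check F_{a^2A,d^2j}$ in place of $\check F_{A,j}$. By (\ref{eq:check}) this amounts to replacing $\hat F_w$ by $\hat F_{a^2w}$. This gives the stated group.

\emph{Expansion.} By Lemma \ref{lem:chi}, $F_{[0,B,C]}=0$ unless $B=ln$ with $n\in\ZZ$. Substitute $C=a-jl/N$. For all $k,n\in\ZZ$ we get
\begin{align*}
\sum_{C\bmod l}\ex(kC/l)F_{[0,ln,C]}&=\sum_{a\bmod l}\chi(a)\ex(ka/l)\sum_{j\bmod N}\ex(-jk/N)\check F_{0,j,\epsilon r_1n}\\
&=\epsilon\sqrt{D_1}\chi(k)\hat F_{(0,-k),\epsilon r_1n}=\sqrt{D_1}\chi(k)\hat F_{(0,k),r_1n}.
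\end{align*}
The last step uses that the family is even. Taking $k,n>0$ identifies the series in (\ref{eq:Omega}). Taking $k=0$ gives $p/8\pi=-H(\hat F_{(0,0)})$. Taking $n=0$ and averaging over $k$ gives $\nu(0)$.
\end{proof}

\subsection{Rigidity}\label{sec:rig}

We next show that a lift without poles comes from theta series.

\begin{lem}\label{lem:rig}
Let $F$ be a harmonic form of level $N$ with $F|\dia k=\xi(k)F$, for a Dirichlet character $\xi$ modulo $N$. Then $S(c_F,\xi\chi)$ continues meromorphically to $\HH$. Its poles are simple and lie at CM points of bounded discriminant. If there are no poles, then $c_F$ agrees on positive integers with a periodic function $P$ such that $P(-n)=\epsilon P(n)$.
\end{lem}

\begin{proof}
Forms invariant under $\Gamma_1(N)$ correspond bijectively to families supported on the vectors of order $N$, via $\hat F_{(0,1)\gamma}=F|\gamma$. Our $F$ gives an even family with $\hat F_{(0,k)}=\xi(k)F$. So Proposition \ref{pro:rpk} proves the first two claims.

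Let $\mathcal H$ be the finite-dimensional space of $\Gamma_1(N)$-invariant forms that are holomorphic on $\HH$ and at the cusps. For $F'\in\mathcal H$ set
\[
(F,F')=\lim_{Y\to\infty}\int_{\mathcal F_Y}\sum_w\dia{\hat F_w,\hat F'_w}v^{-3/2}d^2\tau.
\]
This pairing is positive definite on $\mathcal H$. It is invariant under the diamond operators, since they permute the $w$. So there is a unique $F^0\in\mathcal H$ with $F-F^0$ orthogonal to $\mathcal H$, and $F^0$ has the same diamond eigenvalues as $F$.

Let $\bF$ and $\Phi$ be built from $F-F^0$. The map $\hat F\mapsto\bF$ is given by a constant intertwining matrix, whose adjoint takes holomorphic modular forms of type $\varrho_{\Lambda_N}$ to holomorphic families. So $\bF$ is orthogonal to all such forms. Therefore the coefficient $p$ in (\ref{eq:Phi}) vanishes at every cusp, and $\Phi=-2\nu(0)\log y+O(1)$ there.

Suppose $S(c_F,\xi\chi)$ has no poles. Then $\Phi$ has no singularities in $\HH$, and $(\partial_x^2+\partial_y^2)\Phi=2\nu(0)/y^2$. So one of $\pm\Re\Phi$ is subharmonic and bounded above on a compact Riemann surface with finitely many punctures. It is therefore constant, and likewise for $\Im\Phi$. Hence $S(c_F-c_{F^0},\xi\chi)=0$, and so $c_F(n)=c_{F^0}(n)$ for $n>0$.

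By the theorem of Serre and Stark \cite{SS}, each $F^0_r(4M\tau)$ is a linear combination of series $\sum_n\psi(n)q^{an^2}$, with $\psi$ an even Dirichlet character. Its coefficient of $q^{|D_1|n^2}$ therefore agrees with an even periodic function of $n$, for $n\ne0$. As $F^0_{-r}=\epsilon F^0_r$, the last claim follows.
\end{proof}

Now let $W$ be as in Theorem \ref{thm:main}. Let $N_0$ be a positive power of $|G|$ that is a level for every $F_g$. For a given $g$, Fourier analysis in $a,b\in(\ZZ/N_0\ZZ)^\times$ gives
\[
F_{g^a}|\dia b=\sum_{\psi,\xi}\psi(a)\xi(b)F_{\psi,\xi},
\]
where $\psi$ and $\xi$ run over Dirichlet characters modulo $N_0$. The form $F_{\psi,\xi}$ has character $\xi$, and it vanishes if $\xi$ is odd. Write $c_{\psi,\xi}=c_{F_{\psi,\xi}}$. We have
\[
F_{g^{ab}}-F_{g^a}|\dia b=\sum_{\psi\ne\xi}\psi(a)\big(\psi(b)-\xi(b)\big)F_{\psi,\xi},
\]
and the functions of $(a,b)$ on the right are linearly independent. So the boundedness condition in Theorem \ref{thm:main} is equivalent to the statement that
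\begin{equation}\label{eq:bdd}
c_{\psi,\xi}\text{ is bounded on positive integers, for every $g$ and all $\psi\ne\xi$.}
\end{equation}

\subsection{Sufficiency}\label{sec:suf}

Here we prove that (ii) implies (i) in Theorem \ref{thm:main}. By (\ref{eq:T}) the logarithmic derivative of $T_g$ is
\[
\Omega_g=-h-\sqrt{D_1}\,\Sigma_g,\qquad \Sigma_g=\sum_{n,k>0}n\chi(k)u_{g^k}(n)q^{nk}.
\]

Let $F_g^\flat=\sum_\psi F_{\psi,\psi}$. This is the average of $F_{g^a}|\dia a^{-1}$ over $a\in(\ZZ/N_0\ZZ)^\times$. So the $F_g^\flat$ satisfy (\ref{eq:coh}), the level of $F_g^\flat$ is a power of $o(g)$, and $F_e^\flat=F_e$. Thus (\ref{eq:hat}) attaches an even family to the forms $F^\flat_{g^k}$, and Proposition \ref{pro:rpk} applies to it.

By (\ref{eq:bdd}) the series $S(c_{\psi,\xi},\xi\chi)$ with $\psi\ne\xi$ converge on $\HH$. By Lemma \ref{lem:rig} we may therefore write
\[
u_g(n)=c_{F_g^\flat}(n)+P_g(n)\qquad(n>0),
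\]
where $P_g$ is periodic on $\ZZ$ and $P_g(-n)=\epsilon P_g(n)$. Here $P_g$ includes the constant $-2\delta\tr(g|W_{0,0})$, which can be non-zero only if $\epsilon=1$.

Self-duality gives $P_{g^{-1}}=P_g$. So Lemma \ref{lem:eis} applies to $E(n,k)=\sqrt{D_1}\chi(k)P_{g^k}(n)$. The constant term in that lemma is $-\frac\delta{12}\dim W_{0,0}$, since $E(n,0)=-2\delta\dim W_{0,0}$. Adding the two connections, we find that $\Omega_g$ is a connection for some $\Gamma_1(N')$, of weight
\begin{equation}\label{eq:kg}
k_g=\sqrt{D_1}\Av_k\chi(k)\big(c_{F^\flat_{g^k}}(0)+\tfrac12P_{g^k}(0)\big).
\end{equation}
In particular $k_{g^a}=\chi(a)k_g$ for $a$ coprime to $D_1|G|$.

We claim that $h$ and $k_g$ are rational. Let $\sigma$ be an automorphism of $\CC$, acting on the roots of unity of order dividing $D_1|G|$ as the $a$-th power. Then $\sigma(u_g(n))=u_{g^a}(n)$ and $\sigma(\sqrt{D_1})=\chi(a)\sqrt{D_1}$. Also $\chi(a)h=h$, since $h=0$ unless $D_1=1$. Acting on coefficients, $\sigma$ preserves the meromorphic forms of weight $2$ for $\Gamma_1(N')$, because the holomorphic forms of each weight have a rational basis. So
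\[
\big(\Omega_g-\tfrac{k_g}{12}E_2\big)^\sigma-\chi(a)\big(\Omega_{g^a}-\tfrac{k_{g^a}}{12}E_2\big)=h-\sigma(h)+\tfrac1{12}\big(k_g-\sigma(k_g)\big)E_2
\]
is modular of weight $2$. This forces $\sigma(h)=h$ and $\sigma(k_g)=k_g$, and proves the claim.

Choose $t>0$ with $th\in\ZZ$ and $tk_g\in12\ZZ$ for all $g$. The coefficients of $T_g$ are character values of $G\times\ZZ/D_1\ZZ$, so Lemma \ref{lem:alg} applies to $T_g^t\eta^{-2tk_g}$. Thus a common power of all the $T_g$ is modular. This proves (i).

\begin{rmk}
Suppose that $D_1=1$ and that the diamond operators fix each $F_g$, as in \cite{DHR}. Then $\Av_kF^\flat_{g^k}=\Av_kF_{g^k}$, so (\ref{eq:kg}) gives $k_g=0$. In that setting Theorem \ref{thm:main} says that a tensor power of $\SQ(W)$ is modular of weight $0$ exactly when the $u_g(n)$ are real and the differences $u_{g^k}(n)-u_g(n)$, for $k$ coprime to $|G|$, are bounded.
\end{rmk}

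\subsection{Necessity}\label{sec:nec}

Now assume (i). Then $\Sigma_g\in\mathcal M$ for every $g$. With $\mu$ the M\"obius function, the sum $\sum_{d|N_0}\mu(d)\chi(d)\Sigma_{g^d}(d\tau)$ is the part of $\Sigma_g$ with $k$ coprime to $N_0$. So this part lies in $\mathcal M$. Replace $g$ by $g^a$ and average against $\overline{\psi(a)}$. We obtain
\begin{equation}\label{eq:Spsi}
S(u_\psi,\psi\chi)\in\mathcal M,\qquad\text{where }u_{g^a}=\sum_\psi\psi(a)u_\psi .
\end{equation}
Here $u_\psi$ differs from $\sum_\xi c_{\psi,\xi}$ by a constant, which is zero unless $D_1=1$.

Fix $\psi$, and put $S_\xi=S(c_{\psi,\xi},\xi\chi)$. Let $\beta_\xi$ be the Dirichlet convolution of $\psi\chi$ with $\mu\xi\chi$. Then, up to a function holomorphic on $\HH$,
\begin{equation}\label{eq:conv}
S(u_\psi,\psi\chi)(\tau)=\sum_\xi\sum_{k>0}\beta_\xi(k)S_\xi(k\tau).
\end{equation}
This holds on all of $\HH$. Indeed the $S_\xi$ are meromorphic by Lemma \ref{lem:rig}, and on compact sets $S_\xi(k\tau)$ is holomorphic and exponentially small for large $k$. Note that $\beta_\psi(k)=0$ for $k>1$, and that $\beta_\xi(p)=\chi(p)(\psi(p)-\xi(p))$ for $p$ prime.

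Suppose some $S_\xi$ with $\xi\ne\psi$ has a pole. Among all poles of these functions choose one, $\alpha$, with greatest imaginary part. Let $\rho_\xi$ be the residue of $S_\xi$ there, and let $[A,B,C]$ be a primitive integral form with root $\alpha$. Let $p$ be a prime not dividing $C$. Take it so large that no CM point with discriminant divisible by $p^2$ is a pole of $S(u_\psi,\psi\chi)$ or of any $S_\xi$. All large primes qualify, by (\ref{eq:Spsi}) and Lemma \ref{lem:rig}.

We compute the residue of (\ref{eq:conv}) at $\alpha/p$. If $p\nmid k$ then $k\alpha/p$ is a root of $[Ap^2,Bkp,Ck^2]$, whose content is coprime to $p$. So its discriminant is divisible by $p^2$. Hence the left side is regular at $\alpha/p$, and so is each term with $p\nmid k$. The terms with $k=2p,3p,\dots$ are regular by the choice of $\alpha$. Only $k=p$ remains, and we conclude that
\[
\sum_{\xi\ne\psi}\big(\psi(p)-\xi(p)\big)\rho_\xi=0
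\]
for all large $p$. By Dirichlet's theorem and the independence of characters, $\rho_\xi=0$ for all $\xi\ne\psi$. This is a contradiction.

So $S_\xi$ has no poles for $\xi\neq\psi$. By Lemma \ref{lem:rig} the corresponding $c_{\psi,\xi}$ are periodic on positive integers, with parity $\epsilon$. This proves (\ref{eq:bdd}).

Finally let $\psi$ be odd. Then $F_{\psi,\psi}=0$, so $u_\psi$ is itself periodic with parity $\epsilon$, while $\psi\chi$ has parity $-\epsilon$. By (\ref{eq:Spsi}) and Lemma \ref{lem:par} we have $u_\psi=0$. Hence $u_{g^{-1}}(n)=u_g(n)$ for all $g$ and $n>0$, so the $U_n$ are self-dual. The proof of Theorem \ref{thm:main} is complete.

\subsection{Divisors}\label{sec:div}

\begin{proof}[Proof of Theorem \ref{thm:coh}]
For coherent $W$ we have $F_g^\flat=F_g$ and $P_g=-2\delta\tr(g|W_{0,0})$. So (\ref{eq:kg}) is $1-\delta$ times the average of the character of $W_{0,0}\otimes\mathcal G$ over $\dia{(g,1)}$. This is the stated $k_g$. If $D_1<0$ then $W_{0,0}=0$, because $F_{g,-r}=-F_{g,r}$. If $W_{0,0}$ is rational and $D_1\ne1$, then $k_g=k_{g^a}=\chi(a)k_g$ forces $k_g=0$.

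By Proposition \ref{pro:rpk}, the lift of the family (\ref{eq:hat}) is a connection for the group named in Item 4. When $D_1\ne1$ this lift is $\Omega_g$. When $D_1=1$ we must subtract the logarithmic derivative of
\[
q^{\frac1{12}\dim W_{0,0}}\prod_{n>0}\det(1-gq^n|W_{0,0})^2 .
\]
As $W_{0,0}$ is self-dual, this is a constant times a product of integer powers of $\eta^2$ and the Siegel functions $g_{0,b/N}$. If $W$ is rational it is a product of powers of the $\eta(d\tau)$ with $d|N$. So its logarithmic derivative is a connection without poles for $\Gamma_1(N)$, or for $\Gamma_0(N)$, respectively.

In all cases, then, $\Omega_g$ is a connection for the group in Item 4, with simple poles and residues $Z_g(\alpha)/2\pi i$. Since $\HH$ is simply connected, $T_g^t$ continues meromorphically exactly when all $tZ_g(\alpha)$ are integers. In that case these integers are its orders, and it transforms with weight $tk_g$ and some character. By \S~\ref{sec:suf}, $h$ is rational and a power of $T_g$ is modular. So suitable $t$ exist, the character has finite order, and $T_g^t$ is meromorphic at the cusps.

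It remains to prove the congruence property. We use the theorem of \cite{CDT} that a weakly holomorphic form of integer weight for a finite-index subgroup, with rational integer coefficients, is a form for a congruence subgroup. The Galois conjugates $T_{g^a}^{t\chi(a)}$ of $T_g^t$ are all modular of weight $tk_g$. Taking field traces of multiples of $T_g^t$ by cyclotomic integers, we write $T_g^t$ as a linear combination of modular forms with coefficients in $\ZZ$. Their poles lie in finitely many orbits of CM points. These are removed by multiplying by a non-zero integral polynomial in the $j$-invariant, and then the quoted theorem applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:G}]
Evaluate $V^{\otimes t}$ at $1\in\ZZ/D_1\ZZ$. The result is a series $\mathbf T$ with coefficients in $R(G)\otimes\ZZ[\zeta]$, where $\zeta=\ex(1/D_1)$. The automorphism $\zeta\mapsto\zeta^b$ of the second factor turns evaluation at $1$ into evaluation at $b$. So it sends $\mathbf T$ to $\mathbf T^{\chi(b)}$.

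Hence the coefficients of $\mathbf T$ lie in $R(G)\otimes\mathcal O$, where $\mathcal O$ is the ring of integers of $\QQ(\sqrt{D_1})$, and the conjugate of $\mathbf T$ is $\mathbf T^{-1}$. As $2\mathcal O\subset\ZZ+\ZZ\sqrt{D_1}$, we have $2\mathbf T^{\pm1}=V^+\pm\sqrt{D_1}V^-$ with $V^\pm\in R(G)[[q]]$. The graded traces on $V^\pm$ are modular of weight $0$ by Theorem \ref{thm:coh}.
\end{proof}

\section{Outlook}\label{sec:out}

\subsection{Sharpness}

In these examples $m=D_1=r_1=1$, and $\theta=\sum_nq^{n^2/4}e_n$. Poles cannot be excluded, since the $j$-invariant is a Borcherds product \cite{Bor95}, and negating the input gives $1/j$. Nor can the tensor power be omitted.

\begin{eg}\label{eg:branch}
Let $G=\{e,g\}$ and $s=\eta(2\tau)^{24}/\eta(\tau)^{24}$. Then $F_e=0$ and $F_g=2s\theta$ define a rational module that satisfies the hypotheses of \cite{DHR}, with $N_g=2$. We have $s(-1/\tau)=2^{-12}/s(\tau/2)$. So the only polar terms of $\check F$ are $2^{-11}q^{-1/2}e_0+2^{-10}q^{-1/4}e_1$, in $\check F_{1,1}$.

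Hence $Z_g$ is $2^{-11}$ on the $\Gamma_0(2)$-orbit of $i/\sqrt2$, is $2^{-10}$ on that of the elliptic point $(i-1)/2$, and is zero elsewhere. At these points $s=\pm2^{-6}$. Comparing divisors on $X_0(2)$ gives
\[
T_g=(1-2^{12}s^2)^{1/2048}=\exp(-2q^2-96q^3-6448q^4-\cdots).
\]
If we replace $s$ by $s^a$ with $a$ odd and positive, then $Z_g(i\sqrt{a/2})=2^{1-12a}$. So the least tensor power is unbounded, even for fixed $G$, $m$ and $N_g$.
\end{eg}

\begin{eg}
The requirement that the level of $F_g$ be a power of $o(g)$ cannot be dropped. Take the trivial group, with graded dimension $2s\theta$. Up to a power of $q$, the associated product is $\prod_{a\ge0}T_g(2^a\tau)^{2^{-a}}$, with $T_g$ as in Example \ref{eg:branch}. As $s$ is positive and monotonic on the imaginary axis, the order at $2^{-a}i/\sqrt2$ is $2^{-11-a}$. So no power of the product is meromorphic.
\end{eg}

\begin{eg}
Coherent modules need not be rational. The function $f=\eta(\tau)^{-19}\eta(5\tau)^{-1}E_{10}(\tau)$ has integer coefficients, weight $0$ and character $(\frac5\cdot)$ on $\Gamma_0(5)$. So $F_{g^k}=\sqrt5(\frac5k)f\theta$ defines a coherent module for a cyclic group $\dia g$ of order $5$.
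\end{eg}

\subsection{Inversion}\label{sec:inv}

In \S~5.1 of \cite{DHR} the coefficients of $F_e$ are expressed as traces of singular moduli, under a genus zero hypothesis. Theorem \ref{thm:coh} gives such expressions for every $g$, in any genus.

Let $W$ be rational and coherent, let $N$ be admissible for $g$, and suppose $D_1^2\nmid MN$. Then $\sqrt{D_1}$ is not in the field of definition of the cusps of $X_0(MN)$. An automorphism that fixes this field and negates $\sqrt{D_1}$ inverts $T_g$. So $T_g$ has order zero at every cusp.

Let $J_n$ be the harmonic function on $X_0(MN)\setminus\{\infty\}$ with $J_n=q^{-n}+o(1)$ at $\infty$. Apply Stokes' theorem to the closed form $J_n\,\partial\log|T_g|^2+\log|T_g|^2\,\bar\partial J_n$ (cf.\ \cite{BKLOR}). This gives
\[
\sqrt{D_1}\sum_{ak=n}a\chi(k)C_{g^k}(D_1a^2,r_1a)=\sum_{\alpha\in\Gamma_0(MN)\backslash\HH}\frac{Z_g(\alpha)}{w_\alpha}J_n(\alpha),
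\]
where $w_\alpha$ is the order of the stabilizer of $\alpha$ in $\Gamma_0(MN)/\{\pm\mathrm{Id}\}$.

\subsection{Import}

The modules of penumbral and umbral moonshine are rational, with levels of the required kind (see \S~5.2 of \cite{DHR}), and the umbral shadows are cusp forms. So Theorem \ref{thm:coh} and Corollary \ref{cor:G} apply to them, for every twist. The least tensor power is determined by (\ref{eq:Z}). We evaluate it only for Mathieu moonshine.

Here $G=M_{24}$, $m=-2$ and $F_g=H_g(e_1-e_{-1})$, with $H_g=-2q^{-1/8}+\cdots$. The module exists by \cite{Gan}. Let $n_g=o(g)$, and let $h_g$ be the shortest cycle length of $g$ on $24$ points. We use the following facts (see \cite{CD12}).
\begin{itemize}\itemsep0pt
\item For $\gamma\in\Gamma_0(n_g)$ with lower row $(c,d)$ we have $F_g|\gamma=\ex(cd/n_gh_g)F_g$.
\item The only pole of $F_g$ is at the infinite cusp of $\Gamma_0(n_g)$.
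\item The number $h_g$ divides $12$ and every cycle length of $g$. Either $h_g\le2$, or $h_g=n_g$, or $(n_g,h_g)=(21,3)$.
\end{itemize}

\begin{pro}
For the Mathieu moonshine module $W$ and every $(D_1,r_1)$, the module $\SQ_{D_1,r_1}(W)$ is itself modular of weight $0$.
\end{pro}
\begin{proof}
For $b>0$ the symbols of $g^b$ are $n'=n_g/\gcd(n_g,b)$ and $h'=h_g/\gcd(h_g,b)$. It follows that $N=n_gh_g$ is admissible. Write $(A,k)=b(c,d)$ with $c,d$ coprime. Then $\hat F_{(A,k)}$ has a pole only if $n'|c$, that is, if $n_g|A$. In that case it equals $\ex(cd/n'h')F_{g^b}$.

Put $b'=b/\gcd(n_g,b)$ and $b''=b/\gcd(h_g,b)$. These are units modulo $h'$, and they are congruent modulo $h'$ by the third fact above. As $h'|12$ we get $b'b''\equiv1\bmod h'$. Therefore $\ex(cd/n'h')=\ex(b'b''cd/n'h')=\ex(Ak/N)$.

So $\check F_{A,j}$ has the same polar part as $F_e$ if $n_g|A$ and $j\equiv A\bmod N$, and has no pole otherwise. Hence all $Z_g(\alpha)$ are integers.
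\end{proof}

If $g$ has a fixed point and $D_1$ is odd then (\ref{eq:Z}) is especially simple. The function $T_g$ has order $-2(\frac{-4}{r_1B})$ at the root of each positive definite form $[2n_gA,B,C]$ of discriminant $D_1$, with $A,B,C\in\ZZ$. It has no other zeros or poles in $\HH$.

For example, take $g$ in the class $2A$ and $(D_1,r_1)=(-7,1)$. Then $T_g$ has one double zero and one double pole on $X_0(4)$. In terms of $f=\eta(\tau)^8/\eta(4\tau)^8$, their positions are fixed by $C_g(-7,1)=-6$ and $C_e(-7,1)=90$. We find
\[
T_g=\left(\frac{2f+31-3i\sqrt7}{2f+31+3i\sqrt7}\right)^2 .
\]

\begin{thebibliography}{BKLOR18}\itemsep0pt

\bibitem[AE13]{AE} C.~Alfes and S.~Ehlen, \emph{Twisted traces of CM values of weak Maass forms}. J.~Number Theory \textbf{133} (2013), 1827--1845.

\bibitem[Bor95]{Bor95} R.~Borcherds, \emph{Automorphic forms on $O_{s+2,2}(\mathbb R)$ and infinite products}. Invent.\ Math.\ \textbf{120} (1995), 161--213.

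\bibitem[Bor98]{Bor98} R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}. Invent.\ Math.\ \textbf{132} (1998), 491--562.

\bibitem[BKLOR18]{BKLOR} K.~Bringmann, B.~Kane, S.~L\"obrich, K.~Ono and L.~Rolen, \emph{On divisors of modular forms}. Adv.\ Math.\ \textbf{329} (2018), 541--554.

\bibitem[Bru14]{Bru} J.~Bruinier, \emph{On the converse theorem for Borcherds products}. J.~Algebra \textbf{397} (2014), 315--342.

\bibitem[BF04]{BF} J.~Bruinier and J.~Funke, \emph{On two geometric theta lifts}. Duke Math.~J.\ \textbf{125} (2004), 45--90.

\bibitem[BO10]{BO} J.~Bruinier and K.~Ono, \emph{Heegner divisors, $L$-functions and harmonic weak Maass forms}. Ann.\ of Math.\ \textbf{172} (2010), 2135--2181.

\bibitem[BS18]{BS} J.~Bruinier and M.~Schwagenscheidt, \emph{A converse theorem for Borcherds products on $X_0(N)$}. arXiv:1806.09577.

\bibitem[CDT25]{CDT} F.~Calegari, V.~Dimitrov and Y.~Tang, \emph{The unbounded denominators conjecture}. J.~Amer.\ Math.\ Soc.\ \textbf{38} (2025), 627--702.

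\bibitem[Car12]{Car} S.~Carnahan, \emph{Generalized moonshine II: Borcherds products}. Duke Math.~J.\ \textbf{161} (2012), 893--950.

\bibitem[Cha02]{Cha} A.~Chambert-Loir, \emph{Th\'eor\`emes d'alg\'ebricit\'e en g\'eom\'etrie diophantienne}. S\'eminaire Bourbaki, Exp.~886, Ast\'erisque \textbf{282} (2002). arXiv:math/0103192.

\bibitem[CD12]{CD12} M.~Cheng and J.~Duncan, \emph{On Rademacher sums, the largest Mathieu group, and the holographic modularity of moonshine}. Commun.\ Number Theory Phys.\ \textbf{6} (2012), 697--758.

\bibitem[CD20]{CD20} M.~Cheng and J.~Duncan, \emph{Optimal mock Jacobi theta functions}. Adv.\ Math.\ \textbf{372} (2020), 107284.

\bibitem[CC85]{CC} D.~Chudnovsky and G.~Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}. Lecture Notes in Math.\ \textbf{1135}, Springer, 1985, 52--100.

\bibitem[DHR22]{DHR} J.~Duncan, J.~Harvey and B.~Rayhaun, \emph{Modular products and modules for finite groups}. arXiv:2202.08271.

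\bibitem[Gan16]{Gan} T.~Gannon, \emph{Much ado about Mathieu}. Adv.\ Math.\ \textbf{301} (2016), 322--358.

\bibitem[GKZ87]{GKZ} B.~Gross, W.~Kohnen and D.~Zagier, \emph{Heegner points and derivatives of $L$-series. II}. Math.\ Ann.\ \textbf{278} (1987), 497--562.

\bibitem[HM96]{HM} J.~Harvey and G.~Moore, \emph{Algebras, BPS states, and strings}. Nucl.\ Phys.~B \textbf{463} (1996), 315--368.

\bibitem[KR13]{KR} C.~Kassel and C.~Reutenauer, \emph{Algebraicity of the zeta function associated to a matrix over a free group algebra}. arXiv:1303.3481.

\bibitem[KL81]{KL} D.~Kubert and S.~Lang, \emph{Modular units}. Springer, 1981.

\bibitem[LZ15]{LZ} Y.~Li and S.~Zemel, \emph{Shimura lifts of weakly holomorphic modular forms}. arXiv:1511.09018.

\bibitem[ORT15]{ORT} K.~Ono, L.~Rolen and S.~Trebat-Leder, \emph{Classical and umbral moonshine: connections and $p$-adic properties}. J.~Ramanujan Math.\ Soc.\ \textbf{30} (2015), 135--159.

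\bibitem[SS77]{SS} J.-P.~Serre and H.~Stark, \emph{Modular forms of weight $1/2$}. Lecture Notes in Math.\ \textbf{627}, Springer, 1977, 27--67.

\bibitem[WW22]{WW} H.~Wang and B.~Williams, \emph{Mathieu moonshine and Borcherds products}. arXiv:2208.00574.

\bibitem[Zag02]{Zag} D.~Zagier, \emph{Traces of singular moduli}. Motives, polylogarithms and Hodge theory, Part I, Int.\ Press, 2002, 211--244.

\end{thebibliography}
\end{document}
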